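\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\arxiv#1{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\let\newterm\emph
\def\Z{\mathbb Z}
\def\Ab{\bar A}
\def\bB{\bar B}
\def\Bone{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Tensor products of Hirsch algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57T30; secondary 16E45}

\begin{abstract}
  We give a short proof of Franz's theorem that the tensor product
  of two level~$3$ Hirsch algebras carries a natural Hirsch algebra structure
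  for which the shuffle map is multiplicative.
  The argument works for arbitrary Hirsch algebras over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring~$R$ with unit, and write $\bB A$ for the normalized
bar construction of an augmented differential graded (dg) $R$-algebra~$A$.
One calls $A$ a \newterm{Hirsch algebra} if it comes with a morphism
of dg~coalgebras $\bB A\otimes\bB A\to\bB A$ for which the empty word~$\Bone$
is a two-sided unit. This product need not be associative.
It is encoded by a twisting cochain
\begin{equation}
  E\colon\bB A\otimes\bB A\to A.
\end{equation}
Following Kadeishvili~\cite{Kadeishvili}, the structure is said to be
of \newterm{level~$3$} if $E(a,b)$ vanishes whenever $a$ has length at least~$2$.
The level~$3$ structures with associative product are the
\newterm{homotopy Gerstenhaber algebras}. They occur on
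simplicial cochains~\cite{Baues} and on Hochschild cochains~\cite{VG}.

Franz~\cite[Thm.~1.1]{Franz} proved the following theorem
for two factors of level~$3$, and he asked whether the tensor product
of arbitrary Hirsch algebras is again one~\cite[Question~5.5]{Franz}.
Our proof needs no hypothesis on the level.

\begin{theorem}
  \label{thm:main}
  For any Hirsch algebras $A'$~and~$A''$, the dg~algebra $A'\otimes A''$
  has a Hirsch algebra structure that is natural in $A'$~and~$A''$
  and makes the shuffle map
  $\nabla\colon\bB A'\otimes\bB A''\to\bB(A'\otimes A'')$
  multiplicative.
\end{theorem}

Franz's proof is the only earlier one we know.
He obtains $E$ from an auxiliary map to a two-sided bar construction,
whose differential is found in a long term-by-term computation
with the level~$3$ identities. Unit, normalization and shuffle map
are then treated separately.
We go in the opposite direction. The unit condition and
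the multiplicativity of~$\nabla$ prescribe $E$ on a subcomplex.
A triangularity argument shows that this subcomplex has a natural
contractible complement, and a one-line recursion extends $E$ over it.
The twisting cochain identity then comes down to the associativity
of the cup product. No identity between the components of a Hirsch structure
is ever expanded, and no sign in the bar construction has to be determined.

The tools are classical.
That the shuffle map is part of a contraction goes back to
Eilenberg--Mac\,Lane~\cite[Thm.~2.1]{EM}.
We prove the version we need by pairing off words,
as is done in algebraic Morse theory \cite{Brown},~\cite{Skoldberg};
for simplicial sets see the Eilenberg--Zilber vector field
of Romero--Sergeraert~\cite{RS}.
The recursion that extends a twisting cochain along a contraction
is due to Gugenheim--Munkholm~\cite[Thm.~4.1]{GM}.
Closest to our use of it are the results of
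Hess--Parent--Scott~\cite[App.~A]{HPS} and Hess~\cite{Hess}
that the Alexander--Whitney maps for simplicial coalgebras
and for bar constructions are strongly homotopy comultiplicative.
What we add is to apply the recursion to the product itself,
relative to the unit condition, and to control it by a weight,
so that neither connectivity nor flatness is required.
None of the results named in this paragraph is assumed below.

Section~\ref{sec:notation} fixes conventions.
We define $E$ in Section~\ref{sec:construction}
and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.
Section~\ref{sec:comparison}, which is not needed for the theorem,
characterizes $E$ and shows that for factors of level~$3$
it is the twisting cochain found by Franz.

\section{Notation}
\label{sec:notation}

Complexes are $\Z$-graded $R$-modules with a differential of degree~$+1$,
and the Koszul sign rule is in force.
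Let $A$ be an augmented dg~algebra with augmentation ideal~$\Ab$.
Then $\bB A$ is the direct sum of the modules
$\bB_{k}A=(s^{-1}\Ab)^{\otimes k}$ for~$k\ge0$.
Its diagonal~$\Delta$ is deconcatenation, and its differential has the form
\begin{equation}
  \label{eq:bar-d}
  d[a_{1}|\cdots|a_{k}]
  = \sum_{i=1}^{k}\pm[a_{1}|\cdots|da_{i}|\cdots|a_{k}]
  + \sum_{i=1}^{k-1}\pm[a_{1}|\cdots|a_{i}a_{i+1}|\cdots|a_{k}].
\end{equation}
The map $\alpha\colon\bB A\to A$ sends $[a]$ to~$a$
and vanishes on~$\bB_{k}A$ for~$k\ne1$.

For a dg~coalgebra~$C$ with coaugmentation~$\Bone$,
the complex $\Hom(C,A)$ is an associative dg~algebra with
\begin{equation}
  d(f)=d\,f-(-1)^{|f|}f\,d,
  \qquad
  f\cup g=\mu_{A}(f\otimes g)\Delta.
\end{equation}
A \newterm{twisting cochain} is a map $t\colon C\to\Ab$ of degree~$1$
with $t(\Bone)=0$ and $d(t)=t\cup t$.
We use the universal property of the bar construction,
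see~\cite[Ch.~II]{HMS}: if $C$ is conilpotent,
for instance a tensor product of bar constructions,
then $f\mapsto\alpha f$ is a bijection from the morphisms
of coaugmented dg~coalgebras $C\to\bB A$ to the twisting cochains $C\to A$.
A Hirsch algebra structure on~$A$ therefore amounts to
a twisting cochain $E\colon\bB A\otimes\bB A\to A$ such that
\begin{equation}
  \label{eq:unit}
  E(b,\Bone)=E(\Bone,b)=\alpha(b)
  \qquad\text{for all $b\in\bB A$.}
\end{equation}
A morphism of Hirsch algebras is a morphism~$f$ of augmented dg~algebras
for which $\bB f$ is multiplicative.

The \newterm{shuffle map} $\nabla\colon\bB A'\otimes\bB A''\to\bB(A'\otimes A'')$
is the morphism of dg~coalgebras that takes
$[a'_{1}|\cdots|a'_{p}]\otimes[a''_{1}|\cdots|a''_{q}]$
to the signed sum of all shuffles of
$[a'_{1}\otimes1|\cdots|a'_{p}\otimes1]$
and $[1\otimes a''_{1}|\cdots|1\otimes a''_{q}]$.

\section{Construction of the twisting cochain}
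\label{sec:construction}

Given Hirsch algebras $A'$~and~$A''$, we put
\begin{equation}
  A=A'\otimes A'',\qquad C=\bB A'\otimes\bB A'',\qquad D=\bB A.
\end{equation}
The componentwise product $\mu_{C}\colon C\otimes C\to C$
is a morphism of dg~coalgebras with unit~$\Bone=\Bone\otimes\Bone$.

The ideal~$\Ab$ is the direct sum of the subcomplexes
\begin{equation}
  A_{x}=\Ab'\otimes1,\qquad A_{y}=1\otimes\Ab'',\qquad A_{z}=\Ab'\otimes\Ab''.
\end{equation}
Hence $D=\bigoplus_{w}D_{w}$ as a graded module,
where $w=w_{1}\cdots w_{k}$ runs through the words in the letters $x$,~$y$,~$z$
and $D_{w}=s^{-1}A_{w_{1}}\otimes\dots\otimes s^{-1}A_{w_{k}}$.
We give $x$~and~$y$ the \newterm{weight}~$1$ and $z$ the weight~$2$,
and we add weights in words and in tensor products.
The summand $\bB_{p}A'\otimes\bB_{q}A''$ of~$C$ gets the weight~$p+q$.
Both $\Delta$ and~$\nabla$ preserve weight.
A term in the first sum of~\eqref{eq:bar-d} does not change the word.
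A term in the second sum either replaces a subword $xy$ or~$yx$ by~$z$,
or it lowers the weight.

By looking at what follows the longest initial segment of the form $y\cdots y\,x\cdots x$,
one sees that each word can be written in exactly one way as
\begin{equation}
  \label{eq:words}
  y^{q}x^{p}
  \qquad\text{or}\qquad
  y^{q}x^{p}\,xy\,v
  \qquad\text{or}\qquad
  y^{q}x^{p}\,z\,v,
\end{equation}
where $p$,~$q\ge0$ and $v$ is a possibly empty word.
Let $U\subset D$ be the sum of the~$D_{w}$ with $w$ of the second kind.

\begin{lemma}
  \label{lem:split}
  For every~$n\ge0$, the map
  \begin{equation*}
    \Phi\colon C\oplus U\oplus U\to D,
    \qquad
    (c,u_{1},u_{2})\mapsto\nabla c+u_{1}+du_{2}
  \end{equation*}
  restricts to a bijection between the parts of weight at most~$n$.
\end{lemma}

\begin{proof}
  Order the words by weight, and those of equal weight
  lexicographically with $x<z<y$.
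  We split the source of~$\Phi$ into summands, one for each word~$w$,
  such that $\Phi$ maps the summand for~$w$ isomorphically onto~$D_{w}$
  up to terms belonging to smaller words.

  For $w=y^{q}x^{p}$ take $\bB_{p}A'\otimes\bB_{q}A''\subset C$.
  Exactly one shuffle produces the word~$w$, and all others produce smaller words.

  For $w=y^{q}x^{p}\,xy\,v$ take $D_{w}$ in the first copy of~$U$.

  For $w=y^{q}x^{p}\,z\,v$ take $D_{y^{q}x^{p}xyv}$ in the second copy of~$U$.
  The term of~\eqref{eq:bar-d} that multiplies the indicated pair~$xy$
  is an isomorphism onto~$D_{w}$ because
  the product $A_{x}\otimes A_{y}\to A_{z}$ is an isomorphism.
  The word of any other term has lower weight,
  or it has the same weight and begins with $y^{q}x^{p}x$ or with~$y^{q-1}z$.
  In each case it is smaller than~$w$.

  In weight at most~$n$, the map~$\Phi$ is thus given by
  a finite triangular matrix with isomorphisms on the diagonal.
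\end{proof}

We identify $C$ with its image under~$\nabla$. By the lemma,
\begin{equation}
  D=C\oplus K,\qquad\text{where}\quad K=U\oplus dU,
\end{equation}
is a direct sum of complexes, and the map $h\colon K\to K$, $u_{1}+du_{2}\mapsto u_{2}$
satisfies $dh+hd=1$. Neither $h$ nor the projections onto $C$~and~$K$ raise weight.

Let $C_{+}$ and $D_{+}=C_{+}\oplus K$ be the parts of positive weight.
Then $D\otimes D$ is the direct sum of the subcomplexes
\begin{subequations}
\begin{align}
  S &= (C\otimes C)\oplus(K\otimes\Bone)\oplus(\Bone\otimes K), \\
  L &= (K\otimes D_{+})\oplus(C_{+}\otimes K).
\end{align}
\end{subequations}
Define $H\colon D\otimes D\to L$ to be $0$ on~$S$,
$h\otimes1$ on~$K\otimes D_{+}$ and $1\otimes h$ on~$C_{+}\otimes K$. Then
\begin{equation}
  \label{eq:contraction}
  dH+Hd=1\qquad\text{on $L$,}
\end{equation}
and again neither $H$ nor the projections onto $S$~and~$L$ raise weight.

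The values that Theorem~\ref{thm:main} prescribes on~$S$
are recorded by the map $E_{0}\colon D\otimes D\to\Ab$ with
\begin{equation}
  \label{eq:E0}
  E_{0}|_{C\otimes C}=\alpha\nabla\mu_{C},
  \qquad
  E_{0}(b,\Bone)=E_{0}(\Bone,b)=\alpha(b)\;\;\text{for $b\in K$},
  \qquad
  E_{0}|_{L}=0.
\end{equation}
We define $E\colon D\otimes D\to\Ab$ by $E(\Bone,\Bone)=0$ and
\begin{equation}
  \label{eq:recursion}
  E=E_{0}+(E\cup E)\,H.
\end{equation}
This is a recursion on the weight. Indeed, $E$ vanishes in weight~$0$,
so the values of~$E\cup E$ in weight at most~$n$
involve only values of~$E$ in weight less than~$n$.
The resulting map has degree~$1$ since $E_{0}$ has degree~$1$ and $H$ degree~$-1$.

\begin{example}
  The image of~$H$ is
  \begin{equation}
    \label{eq:V}
    V=(U\otimes D_{+})\oplus(C_{+}\otimes U)\subset L.
  \end{equation}
  For~$e\in V$ we have $He=0$ and $Hde=e$, hence
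  \begin{equation}
    \label{eq:rule}
    E(e)=0\qquad\text{and}\qquad E(de)=(E\cup E)(e).
  \end{equation}
  Let $a=a'\otimes a''$ and $b=b'\otimes b''$ lie in~$A_{z}$,
  and regard $A'$~and~$A''$ as subalgebras of~$A$.
  Taking $e=[a'|a'']\otimes[b]$ and then $e=[c]\otimes[b'|b'']$
  with $c=a'$ or $c=a''$, we get
  \begin{subequations}
  \begin{align}
    E([a],[b]) &= \pm\,a'\,E([a''],[b])\pm E([a'],[b])\,a'', \\
    E([c],[b]) &= \pm\,b'\,E([c],[b''])\pm E([c],[b'])\,b''.
  \end{align}
  \end{subequations}
  The values on the right of the second line are given by~\eqref{eq:E0}.
  In terms of the twisting cochains $E'$~and~$E''$ of the two factors, the result is
  \begin{equation}
    E([a],[b])=\pm\,a'b'\otimes E''([a''],[b''])\pm E'([a'],[b'])\otimes b''a''.
  \end{equation}
\end{example}

\section{Proof of the main result}
\label{sec:proof}

Theorem~\ref{thm:main} is the combination of the next two statements.

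\begin{proposition}
  The map~$E$ is a twisting cochain satisfying~\eqref{eq:unit}.
\end{proposition}

\begin{proof}
  On~$S$ we have $E=E_{0}$. So \eqref{eq:unit} holds for~$b\in K$ by definition,
  and for~$b\in C$ because $\Bone$ is a unit for~$\mu_{C}$.
  The restrictions of~$E$ to the dg~subcoalgebras
  $C\otimes C$, $D\otimes\Bone$ and $\Bone\otimes D$ are therefore
  the twisting cochains $\alpha\nabla\mu_{C}$, $\alpha$ and~$\alpha$.
  Writing $F=E\cup E$, we conclude that $d(E)=F$ holds on their sum~$S$,
  and in particular in weight~$0$.

  Assume that $d(E)=F$ holds in weight less than~$n$.
  Since $E$ vanishes in weight~$0$, we get in weight at most~$n$
  \begin{equation}
    d(F)=d(E)\cup E-E\cup d(E)=(E\cup E)\cup E-E\cup(E\cup E)=0,
  \end{equation}
  that is, $dF=Fd$. On the subcomplex~$L$ we have $E=FH$.
  For $e\in L$ of weight at most~$n$, identity~\eqref{eq:contraction} now gives
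  \begin{equation}
    d(E)(e)=dFHe+FHde=F(dH+Hd)e=Fe.
  \end{equation}
  Every element of weight at most~$n$ is the sum of such an~$e$
  and an element of~$S$, so the induction is complete.
\end{proof}

Let $\mu_{D}\colon D\otimes D\to D$ be the product determined by~$E$.

\begin{proposition}
  The product~$\mu_{D}$ satisfies $\mu_{D}(\nabla\otimes\nabla)=\nabla\mu_{C}$,
  and it is natural in $A'$~and~$A''$.
\end{proposition}

\begin{proof}
  Both sides of the equation are morphisms of coaugmented dg~coalgebras
  $C\otimes C\to\bB A$. They have the same twisting cochain by~\eqref{eq:E0},
  so they are equal.

  The maps induced by a pair of morphisms of Hirsch algebras
  respect the decomposition by words and commute with
  $d$, $\Delta$, $\nabla$, $\alpha$, $\mu_{A}$ and~$\mu_{C}$.
  Hence they commute with~$\Phi$, therefore with $H$~and~$E_{0}$,
  and by~\eqref{eq:recursion} and induction on the weight also with~$E$.
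\end{proof}

\section{Comparison with Franz's construction}
\label{sec:comparison}

The recursion can be traded for a vanishing condition
on the module~$V$ from~\eqref{eq:V}.

\begin{proposition}
  \label{prop:unique}
  The twisting cochain~$E$ is the only Hirsch algebra structure on~$A$
  that makes $\nabla$ multiplicative and vanishes on~$V$.
\end{proposition}

\begin{proof}
  We have seen in~\eqref{eq:rule} that $E$ vanishes on~$V$.
  Any structure~$\tilde E$ with the stated properties
  agrees with~$E_{0}$ on~$S$ and satisfies $\tilde EH=0$. On~$L$ this implies
  \begin{equation}
    \tilde E=\tilde E(dH+Hd)=\tilde E\,dH=d(\tilde E)\,H=(\tilde E\cup\tilde E)\,H.
  \end{equation}
  Thus $\tilde E$ solves the recursion~\eqref{eq:recursion}.
\end{proof}

\begin{remark}
  Suppose that $A'$~and~$A''$ are of level~$3$, and let $\tilde E$ be
  the Hirsch algebra structure from~\cite{Franz}. We claim that $\tilde E=E$.
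  For this comparison, and only here, we rely on the results of that paper.
  By Proposition~\ref{prop:unique} it remains to see that $\tilde E$ vanishes on~$V$.

  Let $a=[a_{1}|\cdots|a_{k}]$ and $b=[b_{1}|\cdots|b_{l}]$ with $k$,~$l\ge1$,
  where each entry $a_{i}=a'_{i}\otimes a''_{i}$ and $b_{j}=b'_{j}\otimes b''_{j}$
  lies in $A_{x}$,~$A_{y}$ or~$A_{z}$.
  According to~\cite[Example~3.2]{Franz}, each term of~$\tilde E(a,b)$
  comes from a division of~$b$ into $2k$~consecutive pieces,
  of which those numbered $3$,~$5$,~\dots,~$2k-1$ are non-empty.
  The~$b'_{j}$ from piece~$2i-1$ are fed into $E'([a'_{i}],-)$.
  Each~$b''_{j}$ from an even piece is fed into some $E''([a''_{i}],-)$,
  and so is the product of the~$b''_{j}$ from each odd piece other than the first.
  An operation $E'$~or~$E''$ with at least two entries in total
  vanishes if one of them is~$1$.

  Consider a non-zero term. Then none of $a_{2}$,~\dots,~$a_{k}$ lies in~$A_{y}$,
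  which rules out~$a\in U$. Nor does an odd piece contain an entry from~$A_{y}$.
  To treat $C_{+}\otimes U$ we may thus assume
  $a_{1}\in A_{x}\cup A_{y}$ and $a_{2}$,~\dots,~$a_{k}\in A_{x}$,
  and that $b$ belongs to a word $y^{q}x^{p}\,xy\,v$.
  Let $b_{j}$~and~$b_{j+1}$ be the entries at the indicated pair~$xy$.
  Then $b_{j+1}$ lies in an even piece, so $b''_{j+1}$ is fed into some $E''([a''_{i}],-)$.
  This forces $a_{1}\in A_{y}$, whence the first piece is empty.
  The entry~$b_{j}$ therefore lies in an even piece,
  or else in a later odd piece all of whose entries are in~$A_{x}$.
  Either way $1$ is fed into~$E''$, a contradiction.
\end{remark}

Franz also phrases his question as asking for a Hopf structure
on the operad of Hirsch algebras. If this is taken to include coassociativity,
it leads to the following problem, which we leave open.

\begin{question}
  For Hirsch algebras $A'$,~$A''$ and~$A'''$, does the construction
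  of Section~\ref{sec:construction} give the same structure on
  $(A'\otimes A'')\otimes A'''$ as on $A'\otimes(A''\otimes A''')$?
\end{question}

\end{document}
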